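\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\def\H{\widetilde{H}}
\def\X{\mathsf{X}}
\def\N{\mathsf{N}}
\def\A{\mathsf{A}}
\def\K{\mathsf{K}}
\def\M{\mathsf{M}}
\def\J{\mathsf{J}}
\def\L{\mathsf{L}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\S{\mathcal{S}}
\def\C{\mathcal{C}}
\def\I{\mathrm{I}}
\def\U{\mathrm{U}}
\def\eps{\varepsilon}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\Cyl}{Cyl}

\title{Nerve theorems with the fewest conditions on intersections and unions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
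A homological nerve theorem gives conditions under which the $\ell$-th Betti number of a simplicial complex is at least that of the nerve of a cover. Meunier and Montejano found $\ell+1$ lists of such conditions, each mixing intersections and unions of members of the cover.

We determine all the shortest lists. Over any field, at least $\ell$ conditions are needed, and the lists of exactly $\ell$ conditions that suffice are given by a ballot-type rule. There are exponentially many of them. Exponentially many, including those of Meunier and Montejano, also work over the integers. We obtain in addition a general Helly-type theorem, and a proof of the polytopal Meshulam lemma from a nerve theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The nerve theorem compares a space with the pattern of intersections of a cover, under hypotheses on the topology of these intersections. Meunier and Montejano~\cite{MM} discovered that the hypotheses on large subcollections of the cover can be put on unions instead. This raises the question of which mixtures of hypotheses on intersections and on unions give a nerve theorem. We answer it for the mixtures with as few hypotheses as possible.

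Let $\X$ be a simplicial complex covered by a finite collection $\Gamma$ of subcomplexes. The {\em nerve} $\N(\Gamma)$ has as simplices the nonempty subcollections of $\Gamma$ whose members have a common point. Homology has coefficients in a fixed principal ideal domain $R$. For integers $q$ and $s\geq 1$, we consider the following {\em conditions} of {\em degree} $q$ and {\em size} $s$:
\begin{align*}
\I_q(s)\colon&\quad \textstyle\H_q\big(\bigcap\sigma\big)=0\ \text{ for every $\sigma\in\N(\Gamma)$ with $|\sigma|=s$,}\\
\U_q(s)\colon&\quad \textstyle\H_q\big(\bigcup\sigma\big)=0\ \text{ for every $\sigma\in\N(\Gamma)$ with $|\sigma|=s$.}
\end{align*}
We regard $\I_q(1)$ and $\U_q(1)$ as the same condition.

A {\em scheme} of length $\ell\geq 1$ is a sequence $(s_0,\ldots,s_{p-1};s_p,\ldots,s_{\ell-1})$ of positive integers, with $0\leq p\leq\ell$, such that
\begin{equation}\label{eq:monotone}
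\ell\geq s_0>\cdots>s_{p-1}\qquad\text{and}\qquad s_p<\cdots<s_{\ell-1}\leq\ell+1,
\end{equation}
and whose terms, sorted as $t_1\leq\cdots\leq t_\ell$, satisfy $t_i\geq i$ for every $i$. Its {\em excess} is $\max_i(t_i-i)$. The {\em conditions of the scheme} are $\I_q(s_q)$ for $0\leq q<p$ and $\U_q(s_q)$ for $p\leq q<\ell$.

\begin{theorem}\label{thm:nerve}
Consider a scheme of length $\ell$ whose excess is at most $2$ if $R$ is a field, and at most $1$ otherwise. If $\Gamma$ satisfies the conditions of this scheme, then the canonical map $H_\ell(\X)\to H_\ell(\N(\Gamma))$ is surjective.
\end{theorem}

The mixed nerve theorem~\cite[Theorem 1]{MM} is the resulting inequality between Betti numbers, over a field, for the $\ell+1$ schemes
$$(k,k-1,\ldots,1;\,k+2,k+3,\ldots,\ell+1),\qquad 0\leq k\leq\ell.$$
The case $k=\ell$ is due to Montejano~\cite{Mo17}, who refined a theorem of Meshulam~\cite{Me}. These schemes have excess at most $1$, so Theorem~\ref{thm:nerve} extends them to integral homology, for which a key step of the earlier proof fails~\cite[Lemma 7]{MM}. Other refinements of the nerve theorem, such as those in~\cite{Bj03,CGG,Ra}, concern intersections only; see~\cite{PP} for a recent survey.

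Theorem~\ref{thm:nerve} has many more cases. For instance, one may decide freely, for each size from $1$ to $\ell$, whether to look at intersections or at unions. This already gives $2^{\ell-1}$ different lists of conditions. Some lists imply others, but the new ones do not all reduce to the old ones. For $\ell=2$, the scheme $(2;2)$ asks that any two members that meet have a connected intersection and a union with $H_1=0$. If we cut a sphere into an annulus and two discs, and add an isolated point to the annulus, we get a cover that satisfies this scheme and none of the three schemes above.

Our second result is that no list of this length has been missed. Call a set of conditions {\em sufficient} (for a given $\ell$ and a given field) if $\dim H_\ell(\N(\Gamma))\leq\dim H_\ell(\X)$ for every finite simplicial complex $\X$ and every cover $\Gamma$ that satisfies them.

\begin{theorem}\label{thm:class}
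Let $R$ be any field and $\ell\geq 1$. Every sufficient set has at least $\ell$ conditions. A set of exactly $\ell$ conditions is sufficient if and only if it is the set of conditions of a scheme of length $\ell$ and excess at most $2$.
\end{theorem}

One might hope that every sufficient set contains one of these shortest sets. This is false (Example~\ref{ex:long}), and we leave open the description of all the longer sufficient sets. The distinction between fields and other rings in Theorem~\ref{thm:nerve} cannot be dropped, since a scheme of excess $2$ can fail over $\Z$ (Example~\ref{ex:Z}). We do not claim a classification over $\Z$.

Collections may have repeated members. Simplices are nonempty, and $\H_{-1}(\X)=0$ means that $\X$ is nonempty. We write $[n]$ for $\{1,\ldots,n\}$.

Section~\ref{sec:labelled} sets up the algebraic tools, and Theorem~\ref{thm:nerve} is proved in Section~\ref{sec:nerve}. Section~\ref{sec:appli} contains a Helly-type theorem, valid for schemes of any excess. It also derives the polytopal Meshulam lemma from Theorem~\ref{thm:nerve}, which answers a question of~\cite{MM} for coefficients in $R$. Theorem~\ref{thm:class} is proved in Section~\ref{sec:class}.

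\section{Labelled chain complexes}\label{sec:labelled}

Let $\N$ be a finite simplicial complex. A {\em labelled complex} over $\N$ is a chain complex $T$ of free $R$-modules, bounded below, with a decomposition $T=\bigoplus_{\sigma\in\N}T^\sigma$ as a graded module such that
$$T(\sigma)=\bigoplus_{\tau\subseteq\sigma}T^\tau$$
is a subcomplex for every $\sigma\in\N$. The elements of $T^\sigma$ have {\em label} $\sigma$. The part $\partial_0$ of the differential that preserves labels makes each $T^\sigma$ a complex. A {\em morphism} $T\to S$ is a chain map that sends $T(\sigma)$ into $S(\sigma)$ for every $\sigma$.

These objects are essentially the complexes of free squarefree modules of commutative algebra~\cite{Ya}. In that setting, a ballot-type condition relating Betti degrees to homology appears in Fl\o ystad's work on pure complexes~\cite{Fl}.

Our main example is the standard Mayer--Vietoris complex. Let $\N$ be either $\N(\Gamma)$ or the full simplex on $\Gamma$. Let $T^\sigma$ be the augmented chain complex of $\bigcap\sigma$, with degrees raised by $|\sigma|-1$. The differential of $T$ combines the simplicial boundary with the alternating sum of the inclusions $\bigcap\sigma\subseteq\bigcap(\sigma\setminus\{\A\})$. Then
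\begin{equation}\label{eq:MV}
\textstyle H_q(T^\sigma)=\H_{q-|\sigma|+1}\big(\bigcap\sigma\big)\qquad\text{and}\qquad H_q(T(\sigma))\cong\H_q\big(\bigcup\sigma\big).
\end{equation}
The second formula holds because the members of $\sigma$ that contain a given face of $\bigcup\sigma$, possibly the empty face, span a simplex.

When $\N=\N(\Gamma)$, the empty faces of the complexes $\bigcap\sigma$ span a labelled subcomplex $K$ of $T$. It has one generator $e_\sigma$ of degree $|\sigma|-2$ for each $\sigma\in\N$, and $H_{\ell-1}(K)=H_\ell(\N(\Gamma))$. The quotient $T/K$ has the homology of $\X$. The {\em canonical map} of Theorem~\ref{thm:nerve} is the connecting map $\nu$ in the exact sequence
\begin{equation}\label{eq:nu}
H_\ell(\X)\xrightarrow{\ \nu\ }H_{\ell-1}(K)\longrightarrow H_{\ell-1}(T).
\end{equation}
It is an isomorphism when all nonempty intersections are acyclic. Since singular chains can be used throughout, it is natural for continuous maps that send each member of a cover into the corresponding member of another.

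The first lemma is the usual Koszul complex argument from the theory of regularity.

\begin{lemma}\label{lem:koszul}
Let $S$ be a labelled complex, let $\sigma\in\N$, and let $q$ be an integer. Suppose that $H_q(S^\sigma)=0$, and that $H_{q-i}(S(\tau))=0$ for every $i\geq 0$ and every face $\tau$ of $\sigma$ with $|\tau|=|\sigma|-1-i$. Then $H_q(S(\sigma))=0$.
\end{lemma}

\begin{proof}
Alternating sums of inclusions give a sequence of complexes
$$0\to\bigoplus_{|\tau|=1}S(\tau)\to\cdots\to\bigoplus_{|\tau|=|\sigma|-1}S(\tau)\to S(\sigma)\to S^\sigma\to 0,$$
where $\tau$ runs over faces of $\sigma$. It is exact: for a label $\rho\subsetneq\sigma$, we get $S^\rho$ tensored with the augmented cochain complex of the simplex $\sigma\setminus\rho$, and for the label $\sigma$ we get the identity of $S^\sigma$. Split it into short exact sequences and pass to homology.
\end{proof}

We call $T$ {\em reduced} if each $T^\sigma$ is a direct sum of {\em blocks} $F_{d+1}\hookrightarrow Z_d$, one for each {\em index} $d$, with the following properties. The block of index $d$ lives in degrees $d+1$ and $d$, and is a free resolution of $H_d(T^\sigma)$. It is zero if $H_d(T^\sigma)=0$. If $R$ is a field, then $F_{d+1}=0$. The elements of the modules $F_{d+1}$ are called {\em relations}; note that $\partial_0$ is injective on them.

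\begin{lemma}\label{lem:reduced}
Every labelled complex $T$ has a morphism onto a reduced one that induces isomorphisms on the homology of $T$, of every $T(\sigma)$, and of every $T^\sigma$.
\end{lemma}

\begin{proof}
A free complex over a principal ideal domain is a direct sum of free resolutions of length at most one of its homology groups. Those that resolve the zero module are contractible, and over a field each one is the sum of a homology group and a contractible complex. Hence $T^\sigma=T_0^\sigma\oplus E^\sigma\oplus\partial_0E^\sigma$, where $T_0^\sigma$ is a sum of blocks as above and $\partial_0$ is injective on $E^\sigma$. Since $\partial-\partial_0$ strictly decreases labels, we have
$$T(\rho)=\bigoplus_{\sigma\subseteq\rho}\big(T_0^\sigma\oplus E^\sigma\oplus\partial E^\sigma\big)$$
for every $\rho$, and likewise for $T$. The subcomplex $\bigoplus_\sigma(E^\sigma\oplus\partial E^\sigma)$ is acyclic, and so is its intersection with each $T(\rho)$. The quotient by this subcomplex is the required complex.
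\end{proof}

\section{The nerve theorem for schemes}\label{sec:nerve}

We first restate the inequalities that define a scheme and its excess.

\begin{lemma}\label{lem:ballot}
Let $(s_0,\ldots,s_{p-1};s_p,\ldots,s_{\ell-1})$ be positive integers satisfying~\eqref{eq:monotone}, and let $a_p<\cdots<a_{\ell-1}$ be the elements of $[\ell]\setminus\{s_0,\ldots,s_{p-1}\}$. The sequence is a scheme if and only if $a_q\leq s_q$ for $p\leq q<\ell$. If its excess is at most $\eps$, then $s_q\leq a_{q+\eps}$ for $p\leq q<\ell-\eps$.
\end{lemma}

\begin{proof}
For $0\leq s\leq\ell$, the number of terms that are at most $s$ is
$$n(s)=s-|\{q\geq p\colon a_q\leq s\}|+|\{q\geq p\colon s_q\leq s\}|.$$
We have $t_i\geq i$ for all $i$ exactly when $n(s)\leq s$ for all these $s$, which gives the first assertion. If the excess is at most $\eps$, then $n(s)\geq s-\eps$. Taking $s=a_{q+\eps}$ gives the second assertion.
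\end{proof}

The next proposition is the core of the proof. The conditions on intersections isolate a part $T'$ of the complex $T$. The conditions on unions allow us to kill homology of $T'$ while keeping a map to $T$. A small excess provides a map in the other direction. We write $T_{<\ell}$ for the subcomplex of elements of degree less than $\ell$. We put $\eps=2$ if $R$ is a field and $\eps=1$ otherwise.

\begin{proposition}\label{prop:core}
Consider a scheme of length $\ell$ and a reduced labelled complex $T$ such that
\begin{enumerate}[label=\textup{(\arabic*)}]
\item\label{h1} $H_{q+s_q-1}(T^\sigma)=0$ whenever $0\leq q<p$ and $|\sigma|=s_q$,
\item\label{h2} $H_q(T(\sigma))=0$ whenever $p\leq q<\ell$ and $|\sigma|=s_q$,
\item\label{h3} $H_{\ell-1}(T^\sigma)=0$ whenever $|\sigma|>\ell$.
\end{enumerate}
Then there are a labelled subcomplex $T'\subseteq T_{<\ell}$, a labelled complex $S\supseteq T'$, and a morphism $f\colon S\to T$ that is the identity on $T'$, with the following properties.
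\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{ca} Every $(\ell-1)$-cycle of $T$ lies in $T'$.
\item\label{cb} $S_q=0$ for $q<p$, and $H_q(S(\sigma))=0$ whenever $p\leq q<\ell$ and $|\sigma|\geq s_q$.
\item\label{cc} If the excess is at most $\eps$, then some morphism $g\colon T_{<\ell}\to S$ is the identity on $T'$.
\end{enumerate}
\end{proposition}

\begin{proof}
With $a_p<\cdots<a_{\ell-1}$ as in Lemma~\ref{lem:ballot}, set
$$\theta(s)=p+|\{q\colon a_q<s\}|.$$
If $s$ is one of the $a_q$, then $\theta(s+1)=\theta(s)+1$. Otherwise $\theta(s+1)=\theta(s)$, and $H_{\theta(s)-1}(T^\sigma)=0$ for $|\sigma|=s$. This follows from~\ref{h1} and~\ref{h3}, because $\theta(s_q)=q+s_q$ for $q<p$, and $\theta(s)=\ell$ for $s>\ell$. Therefore each nonzero block of $T^\sigma$, with $|\sigma|=s$, is of exactly one of two kinds: {\em high}, of index at least $\theta(s)$, or {\em low}, of index at most $\theta(s+1)-2$. An element is high (low) if it lies in the sum of the high (low) blocks. We record two consequences.
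\begin{enumerate}[label=(\roman*)]
\item\label{f1} A nonzero high element of degree $q<\ell$ and label $\sigma$ has $q\geq p$ and $|\sigma|\leq a_q$.
\item\label{f2} A nonzero low element with label $\sigma$ has degree at most $\theta(|\sigma|+1)-2$, or is a relation of degree $\theta(|\sigma|+1)-1$.
\end{enumerate}

\smallskip
\noindent{\em The subcomplex $T'$.} Suppose that $\partial$ maps high elements of degree $e$ to high elements, and let $y$ be an $e$-cycle whose low part $y''$ is a sum of relations. We claim that $y''=0$. Indeed, $\partial y''=-\partial(y-y'')$ is high. If $y''\neq 0$, choose a maximal label $\tau$ among those of its components. The component of $\partial y''$ with label $\tau$ is $\partial_0y''_\tau$, which is low and nonzero, a contradiction.

Now let $x$ be high, with label $\sigma$ and degree $e+1\geq\theta(|\sigma|)$. The component of $\partial x$ with label $\sigma$ is high. For $\tau\subsetneq\sigma$ we have $e\geq\theta(|\tau|+1)-1$, so the low part of the component with label $\tau$ is a relation, by~\ref{f2}. The claim shows that $\partial x$ is high. By induction on $e$, the high elements form a subcomplex. Let $T'$ be its part of degree less than $\ell$. Since $\theta\leq\ell$, the low part of any element of degree $\ell-1$ is a sum of relations. Hence the claim also gives~\ref{ca}.

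\smallskip
\noindent{\em The complex $S$.} Start with $S=T'$ and with $f$ the inclusion. For $q=p,\ldots,\ell-1$ in turn, and for each $\sigma$ with $|\sigma|=s_q$, adjoin free generators of degree $q+1$ and label $\sigma$ whose boundaries generate the $q$-cycles of $S(\sigma)$. By~\ref{h2}, the images under $f$ of these cycles are boundaries in $T(\sigma)$, so $f$ extends to the new generators.

By~\ref{f1}, we have $S_q=0$ for $q<p$. For $p\leq q<\ell$, the labels that occur in $S_q$ have size at most $a_q$ or equal to $s_{q-1}$ (the latter only if $q>p$), and thus at most $s_q$. We prove~\ref{cb} by induction on $|\sigma|$, for all $q$ at once. If $|\sigma|=s_q$, it holds by construction. If $|\sigma|>s_q$, then $S^\sigma_q=0$. Moreover, a face $\tau$ with $|\tau|=|\sigma|-1-i$ has $H_{q-i}(S(\tau))=0$, since either $q-i<p$ or $|\tau|\geq s_q-i\geq s_{q-i}$. Lemma~\ref{lem:koszul} applies.

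\smallskip
\noindent{\em The morphism $g$.} Let $g$ be the identity on $T'$. We define it on a basis of the low blocks by increasing degree. Let $x$ be a basis element of degree $q+1<\ell$ and label $\sigma$. Then $g(\partial x)$ is a $q$-cycle of $S(\sigma)$, and it suffices to show that it is a boundary there. This is clear if $q<p$. Otherwise, \ref{f2} gives $\theta(|\sigma|+1)\geq q+1+\eps$, because there are no relations over a field. This means that $q+\eps<\ell$ and $a_{q+\eps}\leq|\sigma|$. Lemma~\ref{lem:ballot} yields $|\sigma|\geq s_q$, and we conclude with~\ref{cb}.
\end{proof}

The last step is a carrier argument, as in~\cite{Bj03} and~\cite[Section 2]{MM}.

\begin{proof}[Proof of Theorem~\ref{thm:nerve}]
Let $T$ be the reduced complex obtained by Lemma~\ref{lem:reduced} from the Mayer--Vietoris complex over $\N(\Gamma)$, and let $\delta\colon K\to T$ be the induced morphism. By~\eqref{eq:nu}, we have to show that $\delta z$ is a boundary for every $(\ell-1)$-cycle $z$ of $K$.

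By~\eqref{eq:MV}, hypotheses~\ref{h1} and~\ref{h2} of Proposition~\ref{prop:core} are the conditions of the scheme. Hypothesis~\ref{h3} holds because $\bigcap\sigma$ is nonempty for $\sigma\in\N(\Gamma)$. Let $T'$, $S$, $f$, and $g$ be given by the proposition.

It follows from~\eqref{eq:monotone} that $s_q\leq q+2$ for $q\geq p$. Hence, by~\ref{cb}, we have $H_{|\sigma|-2}(S(\sigma))=0$ whenever $|\sigma|\leq\ell+1$. For such $\sigma$ we can therefore choose, by induction on $|\sigma|$, elements $h(e_\sigma)\in S(\sigma)$ with
$$\partial h(e_\sigma)=g\delta(e_\sigma)-h(\partial e_\sigma),$$
the right-hand side being a cycle of $S(\sigma)$ of degree $|\sigma|-2$. Thus $g\delta z=\partial hz$. Since $\delta z\in T'$ by~\ref{ca}, we get $\delta z=fg\delta z=\partial fhz$.
\end{proof}

\section{Applications}\label{sec:appli}

\subsection{A Helly-type theorem}

The bound on the excess was only needed to construct $g$. When there is a single intersection to control, $g$ is not needed.

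\begin{theorem}\label{thm:helly}
Let $\Gamma$ be a collection of $\ell+1$ subcomplexes of a simplicial complex, and let $k\geq -1$. Consider a scheme of length $\ell$, of any excess, whose terms are at most $\ell$. Suppose that $\H_{k+\ell}\big(\bigcup\Gamma\big)=0$, and that every subcollection $\sigma\subseteq\Gamma$ satisfies
\begin{enumerate}[label=\textup{(\arabic*h)}]
\item $\H_{k+q}\big(\bigcap\sigma\big)=0$ whenever $0\leq q<p$ and $|\sigma|=s_q$,
\item $\H_{k+q}\big(\bigcup\sigma\big)=0$ whenever $p\leq q<\ell$ and $|\sigma|=s_q$.
\end{enumerate}
Then $\H_k\big(\bigcap\Gamma\big)=0$. In particular, for $k=-1$, the members of $\Gamma$ have a common point.
\end{theorem}

\begin{proof}
Let $T$ be the Mayer--Vietoris complex over the full simplex on $\Gamma$, with all degrees lowered by $k$. Let $T^\circ$ be the subcomplex given by the labels other than $\Gamma$, still viewed as labelled over the full simplex. In the exact sequence
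$$H_\ell(T)\to H_\ell(T^\Gamma)\to H_{\ell-1}(T^\circ),$$
the first term is zero and the second is $\H_k(\bigcap\Gamma)$, by~\eqref{eq:MV}. Apply Proposition~\ref{prop:core} to a reduced model of $T^\circ$. By~\ref{ca}, the map $H_{\ell-1}(S)\to H_{\ell-1}(T^\circ)$ is surjective. By~\ref{cb}, we have $H_{\ell-1}(S)=H_{\ell-1}(S(\Gamma))=0$.
\end{proof}

The Helly-type theorem of~\cite[Theorem 9]{MM} is the case where $R$ is a field, $k=-1$, and the scheme is $(p,\ldots,1;p+1,\ldots,\ell)$. Results of this kind with intersections only, or with unions only, are due to Montejano~\cite{Mo14}.

\subsection{Sperner-type results}

Let $\lambda\colon\K\to\M$ be a simplicial map to a finite complex. We think of $\lambda(v)$ as the colour of the vertex $v$. For $\sigma\in\M$, let $\K_\sigma$ be the subcomplex induced by the vertices with a colour in $\sigma$. Let $\K^\sigma$ be the order complex of the simplices whose set of colours is exactly $\sigma$.

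\begin{corollary}\label{cor:fibre}
Suppose that every simplex of $\M$ is the image of a simplex of $\K$. Consider a scheme as in Theorem~\ref{thm:nerve}. Suppose that $\H_q(\K^\sigma)=0$ whenever $0\leq q<p$ and $|\sigma|=s_q$, and that $\H_q(\K_\sigma)=0$ whenever $p\leq q<\ell$ and $|\sigma|=s_q$. Then $\lambda_*\colon H_\ell(\K)\to H_\ell(\M)$ is surjective.
\end{corollary}

\begin{proof}
As in~\cite[Lemma 13]{MM}, cover the barycentric subdivision $\sd\K$ by the subcomplexes $\A_i$ induced by the simplices that contain the colour $i$. The nerve is $\M$. Deleting from each simplex the vertices whose colour is not in $\sigma$ gives, by the order homotopy lemma, deformation retractions of $\bigcap_{i\in\sigma}\A_i$ onto $\K^\sigma$ and of $\bigcup_{i\in\sigma}\A_i$ onto $\sd\K_\sigma$. So $\nu$ is surjective by Theorem~\ref{thm:nerve}. The map $\sd\lambda$ sends this cover to the analogous cover of $\sd\M$, whose nonempty intersections are cones. By naturality of $\nu$, the map $\lambda_*$ is surjective.
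\end{proof}

We now derive~\cite[Theorem 2]{MM}, with coefficients in $R$, from the nerve theorem. Let the vertices of $\K$ have colours in $\{0,\ldots,m\}$. Let $\M$ be a pseudomanifold of dimension $d\geq 1$ on this set of colours, with $H_d(\M)\neq 0$. Assume that $H_d(\K)=0$ and that $\H_{|\sigma|-2}(\K_\sigma)=0$ for all $\sigma\in\M$. The statement is that at least $m-d$ simplices of $\K$ of dimension $d+1$ are colourful, that is, have no repeated colour.

Let $\K'$ consist of the simplices of $\K$ whose set of colours is in $\M$, and cover $\sd\K'$ as in the last proof. Theorem~\ref{thm:helly}, with $k=-1$ and the schemes $(\,;1,2,\ldots)$, shows that every simplex of $\M$ is the image of a simplex of $\K'$. By Corollary~\ref{cor:fibre} with the scheme $(\,;2,\ldots,d+1)$, a nonzero $d$-cycle $z$ of $\M$ is the image of a cycle of $\K'$. That cycle is the boundary of a chain $c$ of $\K$, so $z=\partial\lambda_\sharp(c)$ in the full simplex on the colours. The support of $z$ is all of $\M$. By~\cite[Lemma 18]{MM}, a $(d+1)$-chain whose boundary has as support a pseudomanifold with $m+1$ vertices involves at least $m-d$ simplices. Each simplex of $\lambda_\sharp(c)$ is the image of a colourful simplex, and the statement follows.

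\section{Classification of the shortest sufficient sets}\label{sec:class}

In this section $R$ is a field $\F$, except in Example~\ref{ex:Z}. We construct three families of covers. They force, respectively, the presence of $\ell$ conditions, the monotonicity of their sizes, and the bound on the excess. In all three lemmas, $\sigma$ ranges over the simplices of the nerve.

It is convenient to use finite cell complexes, with cells attached one at a time in any order, covered by subcomplexes. Replacing the cells one by one with simplicial mapping cones, as in the proof of~\cite[Theorem 2C.5]{Ha}, turns such a cover into a cover of a finite simplicial complex. This does not change the homotopy type of any intersection or union.

\begin{lemma}\label{lem:ex1}
Let $0\leq d<\ell$ and let $A=\{a_d<\cdots<a_{\ell-1}\}\subseteq[\ell]$. There is a cover of a $d$-dimensional complex, whose nerve is the boundary of an $(\ell+1)$-simplex, such that
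\begin{itemize}
\item $\H_q(\bigcap\sigma)\neq 0$ only if $|\sigma|\in A$ and exactly $q$ elements of $[\ell]\setminus A$ exceed $|\sigma|$,
\item $\H_q(\bigcup\sigma)\neq 0$ only if $q=d$ and $|\sigma|\geq a_d$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\X$ be the order complex of the subsets of $[\ell+2]$ whose size is in $[\ell+1]\setminus A$. It has dimension $d$. For $i\in[\ell+2]$, let $\A_i$ be induced by the subsets that contain $i$. The nerve is as claimed.

If $|\sigma|\notin A$, then $\bigcap\sigma$ is a cone. If $|\sigma|=a_e$, it is the order complex of a rank-selected subposet of a Boolean lattice, with $q+1$ ranks, where $q=e+1-a_e$ is the number of elements of $[\ell]\setminus A$ that exceed $a_e$. Such a complex is shellable~\cite{Bj80}, so it has reduced homology only in degree $q$.

By~\eqref{eq:MV}, the piece $T^\tau$ of the Mayer--Vietoris complex thus has homology only if $|\tau|=a_e$ for some $e$, and then only in degree $e\geq d$. Filtering $T(\sigma)$ by labels shows that $\bigcup\sigma$ is acyclic if $|\sigma|<a_d$, and that it never has reduced homology below degree $d$. It has none above degree $d$ because $\dim\X=d$.
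\end{proof}

\begin{lemma}\label{lem:ex2}
Let $0\leq d\leq\ell-2$ and $u\geq 2$. There is a cover with $H_\ell(\X)=0$ and $H_\ell(\N(\Gamma))\neq 0$ such that
\begin{itemize}
\item $\H_q(\bigcap\sigma)\neq 0$ only if $q=d$,
\item $\H_q(\bigcup\sigma)\neq 0$ only if $q=d$ and $|\sigma|<u$, or $q=d+1$ and $|\sigma|>u$.
\end{itemize}
\end{lemma}

\begin{proof}
Given such a cover, suspend $\X$ and cover the suspension by the sets $\A\times[0,1]$, for $\A\in\Gamma$, and by two disjoint cones over $\X\times\{0\}$ and $\X\times\{1\}$. The nerve is suspended as well. No new homotopy type of intersection appears, apart from that of a point, and the unions that involve a cone are contractible. Hence we may assume that $\ell=d+2$. The nerve constructed below has no simplex with more than $d+3$ vertices, so we may also assume that $u\leq d+3$.

Let $\Delta$ be a $(d+2)$-simplex with facets $F_1,\ldots,F_{d+3}$. Remove $k$ small open balls from the interior of each facet, where $k\geq 1$ is chosen below, and let $P$ be what remains of $\partial\Delta$. For a nonempty proper subset $\tau$ of $[d+3]$, put $P_\tau=P\cap\bigcup_{i\in\tau}F_i$. These spaces have reduced homology only in degree $d$. The boundaries of the holes give identifications
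$$\H_d(P_\tau)=(\F^k)^\tau\qquad\text{and}\qquad\H_d(P)=(\F^k)^{d+3}/\langle(1,\ldots,1)\rangle.$$
We attach $(d+1)$-cells to $P$ to get a space $\A_0$ with the following property:
\begin{itemize}
\item[$(*)$] $\A_0$ has reduced homology only in degree $d$, and $\H_d(P_\tau)\to\H_d(\A_0)$ is bijective whenever $|\tau|=u-1$.
\end{itemize}

For $d\geq 1$ we use a Reed--Solomon code. Let $\F_0$ be the prime field of $\F$, and let $\mathbb{K}$ be an extension of $\F_0$, of finite degree $k$, with at least $d+3$ elements. Identify $\mathbb{K}$ with $\F_0^k$ so that $1$ becomes $(1,\ldots,1)$. Let $Z\subseteq\mathbb{K}^{d+3}$ consist of the values, at $d+3$ fixed distinct points, of the polynomials of degree at most $d+3-u$. It contains the all-ones vector, and $\mathbb{K}^\tau\to\mathbb{K}^{d+3}/Z$ is bijective for $|\tau|=u-1$. Since $P$ is homotopy equivalent to a wedge of $d$-spheres, all its integral $d$-dimensional classes are spherical. Attaching cells along classes that give an $\F_0$-basis of $Z/\langle(1,\ldots,1)\rangle$ yields~$(*)$.

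For $d=0$, the simplex $\Delta$ is a triangle and $u\in\{2,3\}$. If $u=3$, take $k=1$ and $\A_0=P$. If $u=2$, take $k=2$ and join the middle piece of each side to the opposite corner by a new edge.

Let $\X=\Delta\cup_P\A_0$. Cover it by $\A_0$ and by the cones $\A_i$ over the facets $F_i$, with apex the barycentre of $\Delta$. The nerve is the boundary of a $(d+3)$-simplex, while $H_{d+2}(\X)=H_{d+2}(\A_0,P)=0$. Every nonempty intersection is $\A_0$, some $P_{\{i\}}$, or contractible. The unions that do not involve $\A_0$ are cones. For a nonempty proper subset $\tau$, the union $\A_0\cup\bigcup_{i\in\tau}\A_i$ has reduced homology $H_*(\A_0,P_\tau)$. This consists of the cokernel of $\H_d(P_\tau)\to\H_d(\A_0)$ in degree $d$, and of its kernel in degree $d+1$. By~$(*)$, the cokernel vanishes if $|\tau|+1\geq u$ and the kernel vanishes if $|\tau|+1\leq u$.
\end{proof}

The third family has a singular nerve, with links that look like products of spheres. Such singularities are familiar from intersection homology~\cite{GM}, which suggested the construction.

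\begin{lemma}\label{lem:ex3}
Let $q,j\geq 1$ and $s\geq 3$, and put $\ell=q+j+s$ and $d=q+s-2$. There is a cover with $\dim H_\ell(\X)\leq 1$ and $\dim H_\ell(\N(\Gamma))=2$ such that
\begin{itemize}
\item $\H_i(\bigcap\sigma)\neq 0$ only if $i=d$, or $i=q$ and $|\sigma|\leq s$,
\item $\H_i(\bigcup\sigma)\neq 0$ only if $i=q$, or $i=d$ and $|\sigma|\leq s$.
\end{itemize}
\end{lemma}

\begin{proof}
We begin with a general construction. Let $\J$, $\L$, and $B$ be finite simplicial complexes, and let $\pi\colon\L\to B$ and $\gamma\colon\J\times B\to\S^d$ be continuous maps. Define
$$\J\times B\xleftarrow{\ \varphi\ }\J\times\L\xrightarrow{\ \psi\ }\L\times\S^d,\qquad\varphi(x,y)=(x,\pi(y)),\quad\psi(x,y)=\big(y,\gamma(x,\pi(y))\big).$$
Let $Y$ be the union of the mapping cylinders $\Cyl(\varphi)$ and $\Cyl(\psi)$ along $\J\times\L$. Define $Y'$ in the same way, with $\psi$ replaced by the projection onto $\L$. There is an obvious map $\rho\colon Y\to Y'$. There is also a map $\kappa\colon Y\to\S^d$, given by $\gamma$ on $\J\times B$, by the projection on $\L\times\S^d$, and by $\gamma\circ\varphi$ along the cylinders.

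For a vertex $v$ of $\J$ or $\L$, let $D_v$ be its closed star in the barycentric subdivision. Over the vertices of a simplex, both the intersection and the union of the $D_v$ are contractible. For $v\in\J$, let $Y_v$ be the part of $\Cyl(\varphi)$ lying over $D_v$. For $v\in\L$, let $Y_v$ be the part of $\Cyl(\psi)$ lying over $D_v$. Define $Y'_v$ likewise. Both covers have the join $\J*\L$ as nerve. For $\sigma\in\J*\L$, the intersections and unions over $v\in\sigma$ have the homology of the following spaces.
$$\begin{array}{c|ccc}
&\sigma\in\J&\sigma\in\L&\text{otherwise}\\ \hline
\bigcap Y_v&B&\S^d&\text{point}\\
\bigcap Y'_v&B&\text{point}&\text{point}\\
\bigcup Y_v&B&\S^d&B\vee\S^d\\
\bigcup Y'_v&B&\text{point}&B
\end{array}$$
For the last column, note that the parts coming from $\J$ and from $\L$ meet in a product of two contractible sets.

Now let
$$\X=\Cyl(\kappa)\cup_Y\Cyl(\rho)\cup_{Y'}\operatorname{Cone}(Y').$$
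Cover it by $\A_+=\Cyl(\kappa)$, by $\A_-=\operatorname{Cone}(Y')$, and by the cylinders $\A_v$ of the maps $Y_v\to Y'_v$. The nerve is the suspension of $\J*\L$. Apart from $\A_+\simeq\S^d$ and the cone $\A_-$, the intersections are given by the first two rows of the table. The unions that involve $\A_-$ are contractible, and those that involve neither $\A_+$ nor $\A_-$ are given by the last row. The union of $\A_+$ with the $\A_v$, for $v\in\sigma$, is the double mapping cylinder of
$$\textstyle\S^d\xleftarrow{\ \kappa\ }\bigcup Y_v\xrightarrow{\ \rho\ }\bigcup Y'_v.$$
If $\sigma\in\J$, then $\rho$ is a homeomorphism and this space is equivalent to $\S^d$. Otherwise it is acyclic, by the Mayer--Vietoris sequence. Indeed, on the summand $\H_*(\S^d)$ of $\H_*(\bigcup Y_v)$, the map $\kappa_*$ is bijective and $\rho_*$ is zero, while $\rho_*$ is bijective on the other summand. To sum up:
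\begin{itemize}
\item[$(**)$] Every intersection and every union has the homology of a point, of $B$, or of $\S^d$. An intersection of type $B$, or a union of type $\S^d$, involves at most $\dim\J+2$ members.
\end{itemize}

We now choose the data. Put $r=1$ if $q\geq 2$, and $r=2$ if $q=1$. Let $\J$ be a wedge of $r$ spheres $\S^{s-2}$, and let $B$ be a wedge of $r$ spheres $\S^q$. The smash product $\J\wedge B$ is a wedge of $r^2$ spheres of dimension $d$. Let $\gamma$ factor through it, with degree $1$ on the $r$ diagonal spheres and degree $0$ on the others. If $\iota$ generates $H^d(\S^d)$, then $\gamma^*\iota=\sum_{a=1}^r\xi_a\times\alpha_a$ for bases $(\xi_a)$ of $H^{s-2}(\J)$ and $(\alpha_a)$ of $H^q(B)$. Finally, take
$$\L=\S^q\times(\S^j\vee\S^j)\ \text{ if }q\geq 2,\qquad\L=(\S^1\times\S^j)\,\#\,(\S^1\times\S^j)\ \text{ if }q=1.$$
In the first case, $\pi$ is the projection. In the second, $\pi$ pinches the connected sum to a wedge and projects each summand onto its circle.

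The two assertions on intersections and unions follow from~$(**)$. In both cases we have $\dim H_{j+1}(\L)\leq 1$, and
$$H_\ell(\N(\Gamma))\cong H_{s-2}(\J)\otimes H_{q+j}(\L)=H_{\ell-2}(\J\times\L)$$
has dimension $2$.

It remains to compute $H_\ell(\X)$. The part $\Cyl(\rho)\cup\operatorname{Cone}(Y')$ is contractible and $d\leq\ell-3$. Hence $H_\ell(\X)\cong H_\ell(\Cyl(\kappa),Y)\cong H_{\ell-1}(Y)$. Since $\J\times B$ has dimension $d$, the Mayer--Vietoris sequence of $Y$ reads
\begin{equation}\label{eq:Y}
H_{\ell-1}(\L\times\S^d)\to H_{\ell-1}(Y)\to H_{\ell-2}(\J\times\L)\xrightarrow{\ \psi_*\ }H_{\ell-2}(\L\times\S^d).
\end{equation}
The first term is $H_{j+1}(\L)$. Follow $\psi_*$ by the cap product with $\iota$ and the projection onto $\L$. The composite sends a product $x\times y$ of top-dimensional classes to
\begin{equation}\label{eq:cap}
\pm\sum_{a=1}^r\langle\xi_a,x\rangle\,(\pi^*\alpha_a\frown y)\in H_j(\L).
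\end{equation}
For $q\geq 2$, the image contains the classes of the two spheres $\S^j$. For $q=1$, it contains the Poincar\'e duals of the independent classes $\pi^*\alpha_1$ and $\pi^*\alpha_2$. In both cases $\psi_*$ is injective, and so $\dim H_\ell(\X)\leq\dim H_{j+1}(\L)\leq 1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
The conditions of a scheme of excess at most $2$ are sufficient by Theorem~\ref{thm:nerve}. Conversely, let $\C$ be a sufficient set. We treat conditions of size $1$ as conditions on intersections.

Let $s_0$ be the largest $s\leq\ell$ with $\I_0(s)\in\C$. Let $s_q$ be the largest $s<s_{q-1}$ with $\I_q(s)\in\C$, and continue as long as possible. This gives $s_0>\cdots>s_{p-1}$ with $0\leq p\leq\ell$. Let $a_p<\cdots<a_{\ell-1}$ be the other elements of $[\ell]$.

Fix $d$ with $p\leq d<\ell$, and consider the cover of Lemma~\ref{lem:ex1} for $\{a_d,\ldots,a_{\ell-1}\}$. If it violates $\I_q(s)$, then $s$ is one of the $a_e$ and exactly $q$ of the numbers $s_0,\ldots,s_{p-1}$ exceed $s$. The greedy choice then implies that $\I_q(s)\notin\C$. Yet this cover violates some condition of $\C$, because $H_\ell(\X)=0$ and $H_\ell(\N(\Gamma))\neq 0$. That condition must be of the form $\U_d(s_d)$, with $\max(2,a_d)\leq s_d\leq\ell+1$. We have found in $\C$ a condition of each degree $0,\ldots,\ell-1$, so $|\C|\geq\ell$.

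Suppose from now on that $|\C|=\ell$, so that $\C$ consists of the conditions just found. If $s_d\geq s_{d+1}$ for some $d$ with $p\leq d\leq\ell-2$, then the cover of Lemma~\ref{lem:ex2} with $u=s_d$ satisfies all of $\C$, which is impossible. Hence~\eqref{eq:monotone} holds, and we have a scheme by Lemma~\ref{lem:ballot}.

Assume for a contradiction that $t_i\geq i+3$ for some $i$, and put $s=i+2$. Then $3\leq s\leq\ell$, and we can choose $\ell+3-s$ terms of the scheme that exceed $s$. Say that $q+1$ of them come from conditions on intersections and $j+2$ from conditions on unions, so that $q+j+s=\ell$. By~\eqref{eq:monotone}, we have $q+1\leq\ell-s$ and $j+2\leq\ell+1-s$, which give $j\geq 1$ and $q\geq 1$. Put $d=\ell-j-2=q+s-2$. By monotonicity, $q<p\leq d$, and both $s_q$ and $s_d$ exceed $s$. So the cover of Lemma~\ref{lem:ex3} satisfies all of $\C$, a contradiction. The excess is therefore at most $2$.
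\end{proof}

We finish with the two examples announced in the introduction.

\begin{example}\label{ex:long}
Let $\ell=7$. Let $\C$ consist of the conditions of the scheme $(6,5,4;4,5,6,7)$, together with $\I_q(7-q)$ for $1\leq q\leq 6$. Apply Theorem~\ref{thm:helly}, with $k=0$ and the scheme $(6,5,4;4,5,6)$, to each simplex of the nerve with seven vertices. This shows that $\C$ implies $\I_0(7)$. So $\C$ implies all the conditions of the scheme $(7,6,\ldots,1;\,)$, and it is sufficient.

On the other hand, a scheme of length $7$ whose conditions lie in $\C$ must begin with $\I_0(6)$, $\I_1(5)$, $\I_2(4)$. By~\eqref{eq:monotone}, it must continue with $\U_3(4)$, $\U_4(5)$, $\U_5(6)$, $\U_6(7)$, and it then has excess $3$. By Theorem~\ref{thm:class}, the set $\C$ contains no sufficient set of seven conditions.
\end{example}

\begin{example}\label{ex:Z}
The scheme $(4,3;3,4,5)$ has excess $2$, and the conclusion of Theorem~\ref{thm:nerve} fails for it over $\Z$. Use the general construction in the proof of Lemma~\ref{lem:ex3}, with $d=2$, with $\J=\{x_1,x_2\}$, and with $B$ the real projective plane. Let $\L$ be the closed orientable $3$-manifold obtained from $\S^2\times\S^1$ by identifying $(x,z)$ with $(-x,\bar z)$, and let $\pi\colon\L\to B$ be the projection. Let $\gamma$ pull $\iota$ back to the generator $\alpha$ of $H^2(B;\Z)\cong\Z/2$ on $\{x_1\}\times B$, and be constant on $\{x_2\}\times B$. The space $B$ has reduced integral homology only in degree $1$, so the conditions of the scheme hold by~$(**)$.

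Let $\X_0$ be built in the same way, with $B$ and $\S^2$ replaced by points. Its cover has the same nerve and contractible intersections. If $\nu$ were surjective, the natural map $H_5(\X)\to H_5(\X_0)$ would thus be surjective too. By naturality of~\eqref{eq:Y}, the class $(x_1-x_2)\times[\L]$ would then lie in the kernel of $\psi_*$. But the computation~\eqref{eq:cap} sends this class to $\pm\pi^*\alpha\frown[\L]$. This is nonzero by Poincar\'e duality, since $\pi$ has the section $z=1$.
\end{example}

\end{document}
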